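\documentclass[reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof that regular increasing Boolean functions are not tame}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Boolean functions, tameness, influences}
\subjclass[2010]{60K99}

\begin{document}

\begin{abstract}
Forsstr\"om proved that a non-degenerate sequence of regular and increasing Boolean functions cannot be tame if the biases \( p_n \) stay away from zero and one, and Long recently gave a second proof. We give a simpler one, which uses neither noise sensitivity, martingales, nor a second moment bound. We multiply the function by the generating function of its number of changes, and apply the classical argument of Kahn, Kalai and Linial to the product. The proof is self-contained, and shows that with probability bounded away from zero there are at least of order \( \log n \) changes, which is sharp.
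\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the main theorem of~\cite{f2021}, which concerns how often a Boolean function changes its value when its input bits are resampled. We start with the definitions needed to state it.

Given \( n \geq 1 \) and \( p = p_n \in (0,1) \), put \( q \coloneqq 1-p \) and \( \pi \coloneqq (q\delta_0 + p\delta_1)^{\otimes n} \). Let \( (X_t)_{t \geq 0} \) be the stationary process on \( \{0,1\}^n \) in which \( X_0 \sim \pi \), and each bit is resampled from \( q\delta_0 + p\delta_1 \) whenever its own independent rate one Poisson clock rings. For a \emph{Boolean function} \( f \colon \{0,1\}^n \to \{0,1\} \), let \( C_f \) be the number of times in \( (0,1) \) at which \( f(X_t) \) changes, and write \( \Var(f) \) for the variance of \( f(X_0) \). We consider sequences \( (f_n)_{n \in \mathcal{N}} \), where \( \mathcal{N} \subseteq \mathbb{N} \) is infinite and \( f_n \) is a Boolean function of \( n \) bits. All limits in \( n \) are taken along \( \mathcal{N} \).

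\begin{definition}[\cite{js}]
The sequence \( (f_n)_{n \in \mathcal{N}} \) is \emph{tame} if \( \lim_{k \to \infty} \limsup_{n \to \infty} P(C_{f_n} \geq k) = 0 \), and \emph{non-degenerate} if \( \liminf_{n \to \infty} \Var(f_n) > 0 \).
\end{definition}

Write \( R_i x \) for the result of resampling bit \( i \) of \( x \). The \emph{influence} of this bit is
\[
    I_i(f) \coloneqq P\bigl( f(X_0) \neq f(R_i X_0) \bigr).
\]
We call \( f \) \emph{regular} if its influences are all equal, \emph{increasing} if it is non-decreasing in each bit, and \emph{transitive} if it is invariant under a transitive group of permutations of the bits.

Jonasson and Steif~\cite[Conjecture~1.21]{js} conjectured that non-degeneracy, transitivity and \( \E[C_{f_n}] \to \infty \) together rule out tameness. Forsstr\"om~\cite{f2020} found counter-examples with polynomially small \( p_n \), and then proved the following positive result.

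\begin{theorem}[{\cite[Theorem~1.4]{f2021}}]\label{theorem: main}
Suppose that \( 0 < \liminf_{n \to \infty} p_n \leq \limsup_{n \to \infty} p_n < 1 \). Then no non-degenerate sequence of regular and increasing Boolean functions is tame.
\end{theorem}

We know of two earlier proofs. The one in~\cite{f2021} treats noise sensitive sequences separately, and for the others combines a biased version of the Benjamini--Kalai--Schramm theorem~\cite{bks} with a Fourier formula for \( \E[C_f^2] \). The closest work to ours is that of Long~\cite{long}, who removed the monotonicity assumption and also handled transitive functions with slowly decaying \( p_n \). Long sums, along the path, the products of the jumps of \( f \) and those of its low degree part. The second moment of this sum is bounded using martingales and time reversal, and the largest jump of the low degree part using hypercontractivity. A uniform integrability argument then disposes of the low degrees of \( f \), and the implication from tameness to noise stability disposes of the high ones.

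Of these ingredients we keep only hypercontractivity. Apart from stationarity, all we use about the process is the Markov property at the first ring of a clock. The outcome is a single inequality, valid for each \( n \), from which Theorem~\ref{theorem: main} follows in a few lines.

\begin{theorem}\label{theorem: inequality}
Let \( f \) be a Boolean function and let \( d \geq 2 \) be an integer. If \( \max_i I_i(f) \leq (pq/16)^{d+1} \), then
\[
    \Var(f) \leq 16\, \E\bigl[ \min(C_f/d, 1) \bigr].
\]
\end{theorem}

\begin{remark}
We have \( \E[C_f] = \sum_i I_i(f) \) by~\cite[Proposition~1.19]{js}. Without the minimum, Theorem~\ref{theorem: inequality} is therefore a familiar form of the Kahn--Kalai--Linial theorem~\cite{kkl,talagrand}. The truncation is what turns a statement about the mean of \( C_f \) into one about tightness.
\end{remark}

\begin{remark}
The inequality implies that \( P\bigl(C_f \geq d\Var(f)/32\bigr) \geq \Var(f)/32 \). In the setting of Theorem~\ref{theorem: main}, one may take \( d \) of order \( \log n \), by~\eqref{eq: small influences} below. This order is optimal, since the Tribes functions at \( p = 1/2 \) have \( \E[C_f] = O(\log n) \) (see~\cite[Section~4.2]{odonnell}).
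\end{remark}

\begin{remark}
Splitting the spectrum at degree \( d \) and applying Bonami's lemma to derivatives is the method of~\cite{kkl}, used also in~\cite{friedgut,talagrand}. The generating function of \( C_f \) appears in~\cite[Lemma~3.5]{f2021}, where it serves to compute moments, and~\eqref{eq: energy} below is the usual energy identity for a killed Markov chain. Our contribution is to use the generating function, as a function of the starting point, to cut off \( f \).
\end{remark}

Section~\ref{sec: background} collects standard facts about the Fourier-Walsh expansion. Section~\ref{sec: cutoff} constructs the cut-off, and Section~\ref{sec: proof} proves the two theorems.

\section{Background and notation}\label{sec: background}

Everything in this section is textbook material; see~\cite[Chapters~8--10]{odonnell}. Fix \( n \), \( p \) and \( d \), and write \( X \coloneqq X_0 \). Norms and expectations of functions \( h \colon \{0,1\}^n \to \mathbb{R} \) are taken with respect to \( \pi \). The functions \( \chi_S(x) \coloneqq \prod_{i \in S} (x(i)-p)/\sqrt{pq} \), for \( S \subseteq \{1, \dots, n\} \), form an orthonormal basis, and we write \( h = \sum_S \hat h(S) \chi_S \). Let \( \Pi \) be the orthogonal projection onto the functions of \emph{degree at most \( d \)}, that is, onto the span of the \( \chi_S \) with \( |S| \leq d \).

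With \( x^{i \mapsto y} \) denoting \( x \) with bit \( i \) set to \( y \), define
\[
    \partial_i h(x) \coloneqq \sqrt{pq}\, \bigl( h(x^{i \mapsto 1}) - h(x^{i \mapsto 0}) \bigr) = \sum_{S \ni i} \hat h(S) \chi_{S \setminus \{i\}}(x).
\]
Resampling flips a bit with probability \( 2pq \), independently of the other bits. Hence, if \( \one_A \) does not depend on bit \( i \),
\begin{equation}\label{eq: resampling}
    \tfrac12 \E\bigl[ \one_A(X) \bigl( h(X) - h(R_i X) \bigr)^2 \bigr] = \| \one_A \partial_i h \|_2^2 .
\end{equation}
We also have
\begin{equation}\label{eq: variance}
    \Var(h) \leq \sum_{i=1}^n \Bigl( \| \Pi \partial_i h \|_2^2 + \frac1d \| \partial_i h \|_2^2 \Bigr),
\end{equation}
because for \( S \neq \emptyset \), the term \( \hat h(S)^2 \) has coefficient \( 1 \) on the left and \( |S| \one(|S| \leq d+1) + |S|/d \geq 1 \) on the right.

The last tool is Bonami's lemma~\cite{bonami}. For completeness, we include the usual induction.

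\begin{lemma}\label{lemma: bonami}
Let \( B \coloneqq 4/(pq) \). If \( h \) has degree at most \( d \geq 0 \), then \( \|h\|_4^4 \leq B^d \|h\|_2^4 \).
\end{lemma}

\begin{proof}
We use induction on \( n \), the cases \( n = 0 \) and \( d = 0 \) being trivial. Write \( h = v + \chi w \), where \( \chi = \chi_{\{n\}} \), and \( v \) and \( w \) do not depend on bit \( n \) and have degrees at most \( d \) and \( d-1 \). Expand \( h^4 \), and use \( 4v(\chi w)^3 \leq 2v^2(\chi w)^2 + 2(\chi w)^4 \) together with \( \E[\chi] = 0 \), \( \E[\chi^2] = 1 \) and \( \E[\chi^4] \leq B/4 \). By the Cauchy-Schwarz inequality, the induction hypothesis and \( B \geq 16 \), we get
\[
    \|h\|_4^4 \leq \|v\|_4^4 + 8 \|v\|_4^2 \|w\|_4^2 + B \|w\|_4^4 \leq B^d \bigl( \|v\|_2^2 + \|w\|_2^2 \bigr)^2 = B^d \|h\|_2^4. \qedhere
\]
\end{proof}

For any function \( a \), H\"older's inequality gives \( \|\Pi a\|_2^2 = \E[a \, \Pi a] \leq \|a\|_{4/3} \|\Pi a\|_4 \). Thus, by Lemma~\ref{lemma: bonami} and H\"older's inequality once more, if \( a \) vanishes outside a set \( A \), then
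\begin{equation}\label{eq: small set}
    \|\Pi a\|_2^2 \leq B^{d/2} \|a\|_{4/3}^2 \leq \bigl( B^d \pi(A) \bigr)^{1/2} \|a\|_2^2.
\end{equation}

\section{An approximation of \texorpdfstring{\( f \)}{f} using the generating function of \texorpdfstring{\( C_f \)}{Cf}}\label{sec: cutoff}

Fix a Boolean function \( f \) and an integer \( d \geq 2 \), and put
\[
    \eta \coloneqq \E\bigl[ \min(C_f/d, 1) \bigr] \qquad \text{and} \qquad A_i \coloneqq \{ x \colon \partial_i f(x) \neq 0 \}.
\]
The indicator of \( A_i \) does not depend on bit \( i \), and \( I_i(f) = 2pq\, \pi(A_i) \). The next proposition is the only place where the dynamics enters. It says that if \( \eta \) is small, then \( f \) is close to a function whose derivatives are of bounded total size on the sets \( A_i \), and of small total size elsewhere.

\begin{proposition}\label{proposition: cutoff}
There is a function \( u \colon \{0,1\}^n \to [0,1] \) such that, with \( a_i \coloneqq \one_{A_i} \partial_i u \) and \( b_i \coloneqq \one_{A_i^c} \partial_i u \),
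\[
    \| f - u \|_2^2 \leq 2\eta \qquad \text{and} \qquad \sum_{i=1}^n \Bigl( \frac1d \|a_i\|_2^2 + \|b_i\|_2^2 \Bigr) \leq 2\eta.
\]
\end{proposition}

\begin{proof}
Let \( T \) be an independent exponential time with mean one, and let \( K \) be the number of changes of \( f(X_t) \) in \( (0,T) \). With \( \theta \coloneqq 1 - 1/d \), define
\[
    g(x) \coloneqq \E\bigl[ \theta^K \mid X_0 = x \bigr] \in [0,1] \qquad \text{and} \qquad u \coloneqq fg.
\]
We have \( 1 - \theta^K \leq \min(K/d, 1) \). Cover \( (0,T) \) by the intervals \( (j,j+1] \) with \( 0 \leq j < T \). By stationarity and the subadditivity of \( \min(\cdot,1) \),
\begin{equation}\label{eq: g close to one}
    \E[1-g] \leq \sum_{j \geq 0} P(T > j)\, \eta \leq 2\eta.
\end{equation}
Since \( (f-u)^2 \leq 1-g \), this proves the first claim.

For the second claim, regard \( T \) as an extra rate one clock, and condition on which of the \( n+1 \) clocks rings first. If it is \( T \), then \( K = 0 \). If it is the clock of bit \( i \), then everything restarts from \( R_i x \). Hence
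\begin{equation}\label{eq: first step}
    (n+1) g(x) = 1 + \sum_{i=1}^n \E\bigl[ \theta^{|f(x) - f(R_i x)|} g(R_i x) \bigr].
\end{equation}
Write \( G \coloneqq g(X) \), \( G_i \coloneqq g(R_i X) \) and \( \theta_i \coloneqq \theta^{|f(X) - f(R_i X)|} \). Multiply~\eqref{eq: first step} by \( g(x) \) and average over \( x \sim \pi \). Using \( \E[G_i^2] = \E[G^2] \) and then~\eqref{eq: g close to one}, we obtain
\begin{equation}\label{eq: energy}
    \frac12 \sum_{i=1}^n \E\bigl[ G^2 + G_i^2 - 2\theta_i G G_i \bigr] = \E\bigl[ G(1-G) \bigr] \leq 2\eta.
\end{equation}
If \( f(X) = f(R_i X) \), then \( \theta_i = 1 \), and
\[
    G^2 + G_i^2 - 2\theta_i G G_i = (G - G_i)^2 \geq \bigl( u(X) - u(R_i X) \bigr)^2.
\]
Otherwise \( X \in A_i \) and \( \theta_i = \theta \), and
\[
    G^2 + G_i^2 - 2\theta_i G G_i \geq (1-\theta)(G^2 + G_i^2) \geq \frac1d \bigl( u(X) - u(R_i X) \bigr)^2.
\]
So the first lower bound holds whenever \( X \notin A_i \), and the second holds always. Inserting them into~\eqref{eq: energy} and applying~\eqref{eq: resampling} to \( A_i^c \) and \( A_i \) gives the second claim.
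\end{proof}

\section{Proof of the main result}\label{sec: proof}

\begin{proof}[Proof of Theorem~\ref{theorem: inequality}]
Take \( u \), \( a_i \) and \( b_i \) from Proposition~\ref{proposition: cutoff}. The assumption gives \( \pi(A_i) \leq (pq/16)^d \), so that \( B^d \pi(A_i) \leq 4^{-d} \leq d^{-2} \). By~\eqref{eq: small set}, it follows that \( \|\Pi a_i\|_2^2 \leq \|a_i\|_2^2/d \). Since \( \partial_i u = a_i + b_i \) and the two terms have disjoint supports, \eqref{eq: variance} yields
\begin{equation}\label{eq: kkl}
    \Var(u) \leq \sum_{i=1}^n \Bigl( 2\|\Pi a_i\|_2^2 + 2\|b_i\|_2^2 + \frac{\|a_i\|_2^2 + \|b_i\|_2^2}{d} \Bigr) \leq 3 \sum_{i=1}^n \Bigl( \frac1d \|a_i\|_2^2 + \|b_i\|_2^2 \Bigr) \leq 6\eta.
\end{equation}
Therefore \( \Var(f) \leq 2\Var(u) + 2\|f-u\|_2^2 \leq 16\eta \).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
If \( f \) is increasing, then \( \hat f(\{i\}) = \E[\partial_i f] = \sqrt{pq}\, \pi(A_i) \geq I_i(f) \). If \( f \) is also regular, Parseval's identity therefore gives
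\begin{equation}\label{eq: small influences}
    \max_i I_i(f) \leq n^{-1/2}.
\end{equation}
Fix \( k \) and \( d \). As \( p_n \) stays away from zero and one, Theorem~\ref{theorem: inequality} applies to \( f_n \) for all large \( n \), and shows that
\[
    \Var(f_n)/16 \leq k/d + P(C_{f_n} \geq k).
\]
Letting first \( n \to \infty \) and then \( d \to \infty \), we find that for every \( k \),
\[
    \liminf_{n \to \infty} P(C_{f_n} \geq k) \geq \frac{1}{16} \liminf_{n \to \infty} \Var(f_n) > 0.
\]
Hence the sequence is not tame.
\end{proof}

This completes the proof. The two remarks below, which are not needed for Theorem~\ref{theorem: main}, show that the same argument recovers both of Long's extensions.

\begin{remark}
Monotonicity was used only to show that \( \max_i I_i(f_n) \to 0 \), and this holds for every tame sequence of regular functions. Indeed, \( C_{f_n} \) has mean \( nI_1(f_n) \) and is at most the total number of clock rings in \( (0,1) \), which is Poisson with mean \( n \). By the Cauchy-Schwarz inequality, \( nI_1(f_n) \leq k + (n+1) P(C_{f_n} \geq k)^{1/2} \) for every \( k \), so tameness forces \( I_1(f_n) \to 0 \). Thus the word ``increasing'' can be deleted from Theorem~\ref{theorem: main}, as in~\cite[Corollary~1.4]{long}.
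\end{remark}

\begin{remark}
Suppose instead that each \( f_n \) is transitive, and that \( n(p_n(1-p_n))^r \to \infty \) for all \( r > 0 \). Averaging~\eqref{eq: first step} over \( x \sim \pi \) gives
\[
    1 \geq \E[1-G] = \sum_{i=1}^n \E\bigl[ (1-\theta_i) G_i \bigr] = \frac{pq}{d} \sum_{i=1}^n \E\bigl[ \one_{A_i}(X) \bigl( g(X^{i \mapsto 0}) + g(X^{i \mapsto 1}) \bigr) \bigr] \geq \frac{\sqrt{pq}}{d} \sum_{i=1}^n \|a_i\|_1.
\]
The function \( u \) inherits the symmetries of \( f_n \), so \( \|a_i\|_1 \leq d/(n\sqrt{pq}) \) for each \( i \). Since \( |a_i| \leq 1 \), the first inequality in~\eqref{eq: small set} gives \( \sum_i \|\Pi a_i\|_2^2 \leq B^{d/2} \sum_i \|a_i\|_1^{3/2} \), which tends to zero for fixed \( d \). Using this bound in~\eqref{eq: kkl}, we get \( \Var(f_n) \leq 16\, \E[\min(C_{f_n}/d,1)] + o(1) \). As above, a non-degenerate sequence is then not tame, which is~\cite[Theorem~1.2]{long}.
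\end{remark}

\begin{thebibliography}{99}

\bibitem{bks}
I.~Benjamini, G.~Kalai and O.~Schramm,
\emph{Noise sensitivity of Boolean functions and applications to percolation},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{90} (1999), 5--43.

\bibitem{bonami}
A.~Bonami,
\emph{\'Etude des coefficients de Fourier des fonctions de \( L^p(G) \)},
Ann. Inst. Fourier \textbf{20} (1970), 335--402.

\bibitem{f2020}
M.~P. Forsstr\"om,
\emph{A tame sequence of transitive Boolean functions},
Electron. Commun. Probab. \textbf{25} (2020), 1--8.

\bibitem{f2021}
M.~P. Forsstr\"om,
\emph{When are sequences of Boolean functions tame?},
Electron. Commun. Probab. \textbf{26} (2021); arXiv:2012.01970.

\bibitem{friedgut}
E.~Friedgut,
\emph{Boolean functions with low average sensitivity depend on few coordinates},
Combinatorica \textbf{18} (1998), 27--35.

\bibitem{js}
J.~Jonasson and J.~E. Steif,
\emph{Volatility of Boolean functions},
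Stochastic Process. Appl. \textbf{126} (2016), 2956--2975.

\bibitem{kkl}
J.~Kahn, G.~Kalai and N.~Linial,
\emph{The influence of variables on Boolean functions},
Proc. 29th Annual Symposium on Foundations of Computer Science (1988), 68--80.

\bibitem{long}
X.~Long,
\emph{Tameness of transitive Boolean functions},
preprint (2026), arXiv:2610.09725.

\bibitem{odonnell}
R.~O'Donnell,
\emph{Analysis of Boolean Functions},
Cambridge University Press, 2014.

\bibitem{talagrand}
M.~Talagrand,
\emph{On Russo's approximate zero-one law},
Ann. Probab. \textbf{22} (1994), 1576--1587.

\end{thebibliography}

\end{document}
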